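# Contextual Games without Communication: Learning Nash Equilibria from Payoffs Alone

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study contextual games in which each player observes only the public context and a noisy version of its own reward. We give an uncoupled learning rule that approaches Nash equilibrium almost as fast as one agent can solve a contextual bandit problem. If $N$ players with $K$ actions each play an unknown game from a class $\mathcal F$, then with high probability each player's cumulative Nash gap over $T$ rounds is $\tilde O(N\sqrt{KT\log|\mathcal F|})$. Contexts may be chosen adaptively from an arbitrary set. Up to the factor $N$ and logarithms, this is optimal already for one player. The rule uses public random numbers, which can be removed when contexts are oblivious and noise is bounded and independent across players. We derive equilibrium and welfare guarantees against all policies, cover kernel rewards, and extend the result to general-sum Markov games. The guarantees are statistical: the rule is not computationally efficient.

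## 1 Introduction

Drivers, bidders and network users interact repeatedly under changing conditions, and they usually know little about one another. Sessa, Bogunovic, Krause and Kamgarpour [1] model such interactions as *contextual games*. They show that players approach equilibrium and approximately optimal welfare if they compete with every policy that maps contexts to actions.

This benchmark is hard to meet. For public contexts in $\mathbb R^c$, the regret bound of [1] grows as $T^{(c+1)/(c+2)}$. It also requires a Lipschitz optimal policy and observation of the opponents' actions. The difficulty is that the best action depends on how the opponents react to the context, and regularity of the rewards does not restrict this reaction.

If the opponents are learning too, a player can try to predict them. This leads to a regress. Each opponent's behavior depends on its private noise, so the player must learn the effect of that noise. It does so from noisy data of its own, whose effect the opponents must learn in turn. We show that this regress can be closed at almost no statistical cost.

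**Related work.** Learning Nash equilibria from one's own payoffs is a classical problem even without contexts. Regret testing [2, 3] solves it by random search, which gives slow rates. For unrestricted games, communication lower bounds force a number of rounds exponential in $N$ [4, 5]. In congestion games, decentralized rules attain cumulative Nash gaps of order $T^{5/6}$ [6] and $T^{4/5}$ [7]. In zero-sum matrix games, [8] obtains the rate $t^{-1/4}$ and gives a matching lower bound in its model. That work controls the gap in every round, whereas we bound its sum.

A central learner that sees all rewards can achieve $\sqrt T$ rates [6, 9]. To our knowledge, no payoff-based rule was known to do so uniformly over games, even with two players and no contexts.

Decentralized methods for general-sum Markov games reach correlated notions of equilibrium [10]. With function approximation, they assume that a player's model remains valid after averaging over the opponents' policies [11, 12]. We need no such assumption. Recent oracle-efficient bandit algorithms [13, 14] tolerate arbitrary opponents, but they require i.i.d. contexts and a restricted policy class.

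Our construction combines several known ideas. Solving for the behavior of every possible private state at once comes from Bayesian learning in games [15] (see also [16]), where actions are observed. Shared random thresholds that hide sampling noise come from replicable learning [17] and multi-player bandits [18]. We also use weighted majority [19], inverse gap weighting [20, 21] and tempered posteriors [22]. The new step is to let the players learn one another's *failures to replicate*, and to show that these failures do not multiply.

**Contributions.**

- We give a payoff-based rule with cumulative Nash gap $\tilde O(N\sqrt{KT\log|\mathcal F|})$ for every reward class and arbitrary contexts. For kernel rewards, the bound scales as $\sqrt{\gamma_TT}$, where $\gamma_T$ is the information gain.
- We remove the public randomness for oblivious contexts, add a guarantee against arbitrary opponents, and extend the rule to Markov games.
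- We obtain equilibrium and welfare rates that do not depend on the number of contexts and need no regularity of the optimal policies.

## 2 Problem Setup

There are $N$ players, each with action set $[K]$, and an arbitrary context set $\mathcal Z$. A *game* is a tuple $f=(f^1,\dots,f^N)$ of functions $f^i:[K]^N\times\mathcal Z\to[0,1]$, extended multilinearly to mixed actions. The true game $r$ is unknown. In each round $t\le T$:

- Nature announces $z_t$, which may depend on the entire past.
- Each player $i$ chooses a mixed action $x_t^i$ and independently draws $a_t^i\sim x_t^i$.
- Player $i$ observes $\tilde r_t^i$, which equals $r^i(a_t,z_t)$ plus noise.

We measure performance by the *Nash regret*

$$
\mathrm{NR}^i(T)=\sum_{t=1}^T \mathrm{gap}^i(x_t,z_t),\qquad 
\mathrm{gap}^i(x,z)=\max_{a\in[K]} r^i(a,x^{-i},z)-r^i(x,z).
$$

This bounds the regret against every policy $\pi:\mathcal Z\to[K]$, evaluated at the mixed actions. The use of mixed actions is necessary. In matching pennies with distinct contexts, the two players' regrets at the realized actions always sum to $T$.

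**Regularity assumptions.** The players know a finite class $\mathcal F$ of games and a number $\Delta\ge0$ such that some $f_\star\in\mathcal F$ satisfies $\|f_\star^i-r^i\|_\infty\le\Delta$ for all $i$. Infinite classes are handled by covering. We do not assume that any player noticeably affects another's reward, so rewards need not provide a usable communication channel.

**Feedback model.** The noise is centered and $\sigma$-sub-Gaussian given the past, the context and the joint action. A player never observes another player's action or reward, and no messages are sent. At the end of each round, all players see fresh uniform random numbers, independent of everything so far. Section 3.3 removes this last assumption.

## 3 Algorithms and Guarantees

Each player keeps two summaries of its data. Its *private posterior* is accurate, but depends on all of its noise. Its *record* is a sparse list of occasions on which its forecast was too high or too low. Only the record determines its play.

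The record is written by comparing estimated errors with public random thresholds. It therefore almost always equals the record that exact estimates would have produced. Everyone's behavior is then described by the game and a short list of exceptions, and this description is what the players learn.

**Ingredients.** The meta algorithm needs four objects, specified in the subsections below.

1. A *local model* $q_f^i(x^{-i},z)\in[0,1]^D$, continuous in $x^{-i}$. It describes player $i$'s decision problem in game $f$.
2. A continuous *response rule* $\Psi$ from $[0,1]^D$ to a compact convex set of strategies.
3. A *discrepancy* $\xi(q,\hat q)\in\mathbb R^D$ whose $d$-th coordinate is a nonnegative multiple of $q_d-\hat q_d$.
4. A rule for the private posterior $p_t^i$, using data from rounds before $t$.

**Records and hypotheses.** A *symbol* is an element of $\Omega=\{\varnothing\}\cup([D]\times\{\pm1\})$, and a record is a sequence of symbols. Fix $\eta>0$. For $\xi\in\mathbb R^D$ and $U\in[0,1]^D$, define

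$$
\mathrm{sym}(\xi,U)=(d,\operatorname{sign}\xi_d)\quad\text{for the least } d \text{ with } U_d<\eta\,\xi_d^2,
$$

and set $\mathrm{sym}(\xi,U)=\varnothing$ if there is no such $d$. The public numbers of round $t$ are independent uniform vectors $U_t^1,\dots,U_t^N\in[0,1]^D$.

A *hypothesis* is a pair $h=(f,\chi)$. Here $f\in\mathcal F$, and $\chi$ is a partial map from $[T]\times[N]$ to $\Omega$ with at most $M$ entries, which lists the exceptions. Let $\mathcal H$ be the set of hypotheses.

**The common computation.** The following computation uses only the contexts and the public numbers, so every player can carry it out. At the start of round $t$ it holds:

- weights $w_t^i(h\mid\omega)$ for each player $i$ and *every* record $\omega\in\Omega^{t-1}$, initially equal to $1$;
- a simulated record $\omega_t^i(h)\in\Omega^{t-1}$ for each player and hypothesis, initially empty.

Given $z_t$, it finds strategies $x_t^i(\omega)$, for all $i$ and $\omega$, that solve

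$$
\begin{aligned}
q_t^i(h)&=q_f^i\Big(\big(x_t^j(\omega_t^j(h))\big)_{j\ne i},\,z_t\Big)\qquad\text{for }h=(f,\chi),\\
\hat q_t^i(\omega)&=\text{coordinatewise median of } q_t^i(h)\text{ under the weights } w_t^i(\cdot\mid\omega),\\
x_t^i(\omega)&=\Psi\big(\hat q_t^i(\omega)\big).
\end{aligned}\tag{1}
$$

The median of numbers $(y_h)$ is $\min_I\max_{h\in I}y_h$, where $I$ ranges over sets with at least half of the total weight. It is continuous in $(y_h)$, and at least half of the weight lies weakly on each side of it. Hence (1) has a solution by Brouwer's theorem. All players select the lexicographically first one.

Once $U_t$ is drawn, the state is updated. Appending $\varnothing$ to a record leaves its weights unchanged. Appending $(d,b)$ to $\omega$ halves the weight of each $h$ with

$$
b\,\big(q_t^i(h)_d-\hat q_t^i(\omega)_d\big)\le0. \tag{2}
$$

The simulated record $\omega_t^i(h)$ is extended by $\chi(t,i)$ if that entry exists, and otherwise by

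$$
\mathrm{sym}\Big(\xi\big(q_t^i(h),\,\hat q_t^i(\omega_t^i(h))\big),\,U_t^i\Big). \tag{3}
$$

> **Algorithm 1: the Replicable Forecasts (meta) algorithm, for player $i$**
>
> Start with the empty record $\omega_1^i$. For $t=1,\dots,T$:
>
> 1. Observe $z_t$ and solve (1).
> 2. Set $\hat q_t^i=\hat q_t^i(\omega_t^i)$ and play $x_t^i=\Psi(\hat q_t^i)$.
> 3. Compute $\tilde\xi_t^i=\sum_h p_t^i(h)\,\xi(q_t^i(h),\hat q_t^i)$.
> 4. Observe $U_t$ and append $\mathrm{sym}(\tilde\xi_t^i,U_t^i)$ to $\omega_t^i$.
> 5. Update the common state by (2) and (3), and the private posterior from own feedback.

For a confidence level $\delta\in(0,1)$ and a number $C\ge1$ specified in each case, we use

$$
\begin{gathered}
\ell=\log\big(1+NT(2D+1)\big),\qquad u=\log\frac{4N}{\delta},\qquad
M=\Big\lceil\frac{\log|\mathcal F|+T\Delta^2}{\ell}+2u\Big\rceil,\\
L=M\ell,\qquad \eta=\frac1{C\,(200N\ell)^2}.
\end{gathered}\tag{4}
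$$

Thus $L=O\big(\log|\mathcal F|+T\Delta^2+\ell\log(4N/\delta)\big)$.

### 3.1 General reward classes

Take $D=K$ and $q_f^i(x^{-i},z)_a=f^i(a,x^{-i},z)$. The response rule is inverse gap weighting, and the discrepancy weights each error by how often its action is played:

$$
\Psi(\hat q)_a=\frac1{\nu+\beta(\max_{a'}\hat q_{a'}-\hat q_a)},\qquad
\xi(q,\hat q)_a=\sqrt{\Psi(\hat q)_a}\,(q_a-\hat q_a).
$$

Here $\nu\in[1,K]$ is the unique normalizing constant, which is continuous in $\hat q$. With $v=\sigma^2+1/4$, the private posterior is

$$
p_t^i(h)\propto\exp\Big(-\frac1{4v}\sum_{j<t}\big(\tilde r_j^i-q_j^i(h)_{a_j^i}\big)^2\Big).
$$

**Theorem 1.** *Suppose all players run Algorithm 1 with these choices, $C=152v$ and $\beta=\sqrt{KT\eta/(23L)}$. Then with probability at least $1-\delta$, every player $i$ satisfies*

$$
\mathrm{NR}^i(T)\le 4\sqrt{23KTL/\eta}+2\Delta T
=O\Big((1+\sigma)\,N\ell\,\sqrt{KTL}\Big).
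$$

For $N=1$, Nash regret is contextual bandit regret, which is $\Omega(\sqrt{KT\log|\mathcal F|/\log K})$ in the worst case when $|\mathcal F|\ge K$ and $T$ is large [23]. The theorem is therefore optimal up to the factor $N$ and logarithms.

Without contexts, one can take $\mathcal F$ to be a grid over all games. This gives $\tilde O(K^{3/2}\sqrt T)$ for every two-player game, with no prior knowledge of the payoffs. A grid over polymatrix games gives $\tilde O(N^2K^{3/2}\sqrt T)$.

Algorithm 1 is not efficient, and no rule with this guarantee is expected to be. Running one in time $\mathrm{poly}(K,T)$ would give a randomized algorithm for inverse-polynomially accurate Nash equilibria of bimatrix games, a PPAD-hard problem [24].

### 3.2 Kernel rewards

As in [1], let $k$ be a kernel on $[K]^N\times\mathcal Z$ that is bounded by $1$. Let $\gamma_T$ be the supremum of $\frac12\log\det(I+\mathbf K_T)$ over kernel matrices of $T$ points.

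**Corollary 2.** *If $\|r^i\|_k\le B$ for all $i$, then for a suitable class $\mathcal F$, with probability at least $1-\delta$, every player satisfies*

$$
\mathrm{NR}^i(T)=\tilde O\Big((1+\sigma)\,N\sqrt{KT\,(N+B^2)(1+\gamma_T)}\Big).
$$

The context space now enters only through $\gamma_T$. For linear and squared exponential kernels on bounded domains, the exponent of $T$ is $1/2$ in every dimension.

Unlike the bound of [1], this one requires that all players follow the rule. Some such condition is needed. If contexts are distinct and the opponent in matching pennies follows a uniformly random deterministic policy, then every learner has linear expected Nash regret.

### 3.3 No public randomness, and arbitrary opponents

**Theorem 3.** *Suppose the contexts are chosen independently of play. Suppose also that observed rewards lie in $[0,1]$ and are independent across players given the past, the context and the joint action. Then there are rules using only private randomness such that, with probability at least $1-4\delta$, every player satisfies*

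$$
\mathrm{NR}^i(T)=\tilde O\Big(N\sqrt{KT\,\big(N\log|\mathcal F|+N^2+T\Delta^2\big)}\Big).
$$

This covers ordinary repeated games and i.i.d. contexts from an unknown distribution. A player can also protect itself against opponents who do not follow the rule.

**Proposition 4.** *Suppose observed rewards lie in $[0,1]$. Let $\Pi$ be a finite set of policies, and add $\log|\Pi|$ to $\log|\mathcal F|$ in (4). Algorithm 1 can be modified so that Theorem 1 holds with probability at least $1-2\delta$, while against arbitrary opponents*

$$
\max_{\pi\in\Pi}\;\mathbb E\sum_{t=1}^T\Big[r^i(\pi(z_t),a_t^{-i},z_t)-r^i(a_t,z_t)\Big]\le O\big(N\ell\sqrt{KTL}\big)+\delta T.
$$

### 3.4 Contextual Markov games

Now let each round be an episode of $H$ steps over $S$ states, with a fixed initial state. For each context, step, state and joint action, a game specifies the law of the next state and of $N$ binary rewards. A player observes the context, the states, and its own actions and rewards. Its strategy $x_t^i$ is a randomized Markov policy, and $\mathrm{gap}^i$ is its gain from a best response over the episode.

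**Theorem 5.** *Suppose the true Markov game belongs to a finite class $\mathcal F$. There is an instance of Algorithm 1, with $D=2HS^2K$ and $\Delta=0$, such that with probability at least $1-\delta$ every player satisfies*

$$
\mathrm{NR}^i(T)=O\big(H^3N\ell\sqrt{SKTL}\big).
$$

## 4 Game Equilibria and Efficiency

We return to the setting of Section 2 and derive the two guarantees sought in [1].

### 4.1 Contextual Equilibria

Following [1], a map $\rho$ from contexts to distributions over joint actions is an *$\epsilon$-contextual coarse correlated equilibrium* ($\epsilon$-c-CCE) if, for every player $i$ and policy $\pi$,

$$
\frac1T\sum_{t=1}^T\mathbb E_{a\sim\rho(z_t)}\big[r^i(\pi(z_t),a^{-i},z_t)-r^i(a,z_t)\big]\le\epsilon .
$$

For each observed context $z$, let $\rho_T(z)$ be the average of the product distributions $x_t$ over the rounds with $z_t=z$. Let $x_t[z]$ be the profile that would be played in round $t$ if the context were $z$.

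**Proposition 6.** *The map $\rho_T$ is an $\epsilon$-c-CCE with $\epsilon=\max_i\mathrm{NR}^i(T)/T$. If the contexts are i.i.d. from a distribution $\zeta$, then with probability at least $1-\delta$, for all $i$,*

$$
\frac1T\sum_{t=1}^T\mathbb E_{z\sim\zeta}\,\mathrm{gap}^i(x_t[z],z)\le\frac{2\,\mathrm{NR}^i(T)+2u}{T}.
$$

So the policies of a random round form, in expectation, an approximate Nash equilibrium on fresh contexts. When $r\in\mathcal F$, accuracy $\epsilon$ takes $\tilde O(N^2K\log|\mathcal F|/\epsilon^2)$ rounds.

### 4.2 Approximate Efficiency

Let $\Gamma=\sum_ir^i$ and $\mathrm{OPT}=\frac1T\sum_t\max_a\Gamma(a,z_t)$. For $\lambda,\mu\ge0$, the game is *$(\lambda,\mu)$-smooth* [25] if $\sum_ir^i(b^i,a^{-i},z)\ge\lambda\Gamma(b,z)-\mu\Gamma(a,z)$ for all joint actions $a,b$ and all contexts $z$.

**Proposition 7.** *In a $(\lambda,\mu)$-smooth game,*

$$
\frac1T\sum_{t=1}^T\Gamma(x_t,z_t)\ge\frac{\lambda}{1+\mu}\,\mathrm{OPT}-\frac{1}{1+\mu}\sum_{i=1}^N\frac{\mathrm{NR}^i(T)}{T}.
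$$

## 5 Example: Contextual Traffic Routing

Consider a network with $E$ edges and known demands and routes, where the context is the vector of edge capacities. Suppose each travel time is a polynomial of degree four in the ratio of load to capacity, with unknown coefficients. If the ratios and coefficients are bounded, a grid over the $5E$ coefficients gives $\log|\mathcal F|=\tilde O(E)$ with $\Delta=1/T$.

Theorem 1 then gives Nash regret $\tilde O(N\sqrt{KET})$, although each driver observes only the capacities and its own travel time. The network studied in [1] has $76$ capacities. With $c=76$, the exponent $(c+1)/(c+2)$ equals $77/78$, compared with $1/2$ here. This comparison concerns rates only, since our constants and running time are impractical.

## 6 Conclusions

Players who see only their own noisy payoffs can learn Nash equilibria of contextual games at nearly the rate of a single agent. The mechanism is to make behavior almost independent of private noise and to learn the few exceptions. We leave open whether the factor $N$ is necessary, and whether an efficient rule attains the same rate for correlated equilibria.

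# Supplementary Material

## A Supplementary Material for Section 3

### A.1 Two main lemmas

We use Ville's inequality: a nonnegative supermartingale that starts at $1$ ever reaches $e^u$ with probability at most $e^{-u}$. Unmarked norms are Euclidean.

**Lemma 8.** *Let $X_1,X_2,\ldots\in[0,1]$ be adapted, with conditional means $m_1,m_2,\dots$. Each of the following holds for all $n$ simultaneously, with probability at least $1-e^{-u}$:*

$$
\sum_{j\le n}X_j\le2\sum_{j\le n}m_j+u,\qquad\qquad \sum_{j\le n}m_j\le2\sum_{j\le n}X_j+2u .
$$

*Proof.* On $[0,1]$ we have $e^y\le1+2y$ and $e^{-y}\le1-y/2$. Hence $\exp\sum_j(X_j-2m_j)$ and $\exp\sum_j(m_j/2-X_j)$ are supermartingales, and Ville's inequality applies. ∎

The second lemma closes the regress. Since $|\mathcal H|\le|\mathcal F|e^{M\ell}$, the choices (4) give

$$
\log|\mathcal H|\le2L,\qquad T\Delta^2\le L,\qquad 2\le 2u\le M\le L. \tag{5}
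$$

In an actual run, define

$$
q_{\star,t}^i=q_{f_\star}^i(x_t^{-i},z_t),\qquad \xi_t^i=\xi(q_{\star,t}^i,\hat q_t^i).
$$

Call $\mathrm{sym}(\xi_t^i,U_t^i)$ the *ideal symbol*. Call $(t,i)$ an *exception* if the symbol that player $i$ appends differs from the ideal one. Let $\tau$ be the first round by the end of which more than $M$ exceptions have occurred, with $\tau=T$ if there is none.

Let $\chi_\star$ list the appended symbols at all exceptions in rounds before $\tau$. There are at most $M$ of them, so $h_\star=(f_\star,\chi_\star)$ belongs to $\mathcal H$. We claim that

$$
\omega_t^i(h_\star)=\omega_t^i\quad\text{and}\quad q_t^i(h_\star)=q_{\star,t}^i\qquad\text{for all } i\text{ and all } t\le\tau. \tag{6}
$$

The records agree at $t=1$. If they agree for all players at time $t$, then (1) gives the second identity at time $t$. Expression (3) is then the ideal symbol. For $t<\tau$, the list $\chi_\star$ replaces it by the appended symbol whenever the two differ, so the records agree at time $t+1$. This proves (6).

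The hypothesis $h_\star$ is random. We use it only in inequalities that hold on every sample path.

**Lemma 9.** *Assume that $\eta\|\xi_t^i\|^2\le1$ always. Outside $N+1$ events of probability at most $e^{-u}$ each, the following implication holds:*

$$
\sum_{t\le\tau}\|\tilde\xi_t^i-\xi_t^i\|^2\le CL\ \text{ for all } i
\quad\Longrightarrow\quad
\sum_{t\le T}\|\xi_t^i\|^2\le\frac{46L}{\eta}\ \text{ for all } i .
$$

*Proof.* **Records are sparse.** Fix $i$, and let $n$ be the number of nonempty symbols it appends before round $\tau$. By the median property, each of them halves at least half of the weight. Hence the total weight $\sum_hw_\tau^i(h\mid\omega_\tau^i)$ is at most $|\mathcal H|(3/4)^n$.

An ideal symbol $(d,b)$ satisfies $b(q_{\star,t}^i-\hat q_t^i)_d>0$. By (2) and (6), the weight of $h_\star$ is therefore halved only at exceptions, and it remains at least $2^{-M}$. Thus

$$
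n\le\frac{2L+M\log2}{\log(4/3)}\le7L+2.5M .
$$

By (5), the number of nonempty *ideal* symbols of player $i$ in rounds $t\le\tau$ is at most $n+M+1\le11L$.

**Forecasts are accurate.** The vectors $\xi_t^i$ and $\tilde\xi_t^i$ are determined before $U_t$ is drawn. The ideal symbol is nonempty with conditional probability

$$
1-\prod_d\big(1-\eta(\xi_t^i)_d^2\big)\ge1-e^{-\eta\|\xi_t^i\|^2}\ge\tfrac12\eta\|\xi_t^i\|^2 .
$$

Apply the second inequality of Lemma 8 once for each player. Outside $N$ events,

$$
\eta\sum_{t\le\tau}\|\xi_t^i\|^2\le44L+4u\le46L\qquad\text{for all } i. \tag{7}
$$

**Exceptions are rare.** For real $y,\tilde y$ and a uniform $U\in[0,1]$, compare $\operatorname{sign}(y)\mathbf 1\{U<\eta y^2\}$ with the same expression for $\tilde y$. If $y\tilde y\ge0$, they differ with probability at most $\eta|y^2-\tilde y^2|$. Otherwise they differ with probability at most $\eta\max(y^2,\tilde y^2)\le\eta(y-\tilde y)^2$. With $\alpha=1/(200N\ell)$, both bounds are at most

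$$
\eta\big(2|y||\tilde y-y|+(\tilde y-y)^2\big)\le\eta\Big(\alpha y^2+\frac2\alpha(\tilde y-y)^2\Big).
$$

Two symbols agree if all these coordinatewise comparisons agree. So $(t,i)$ is an exception with conditional probability at most

$$
\alpha\eta\|\xi_t^i\|^2+\frac{2\eta}{\alpha}\|\tilde\xi_t^i-\xi_t^i\|^2 .
$$

Order the pairs $(t,i)$ lexicographically and apply the first inequality of Lemma 8. Use (7), the premise of the lemma, and $\eta C=\alpha^2$. Outside one more event, the number of exceptions through round $\tau$ is at most

$$
2N\,(46\alpha L+2\alpha L)+u=0.48M+u<M .
$$

By the definition of $\tau$, this forces $\tau=T$. The conclusion is then (7). ∎

### A.2 Proof of Theorem 1

Fix a player and drop its index. We have $\|\xi_t\|\le1$ and $\eta\le1$, so Lemma 9 applies. We verify its premise and then convert forecast errors into Nash gaps.

**The private posterior is accurate.** Let $Q_t(a)=r^i(a,x_t^{-i},z_t)$ and $\varepsilon_t=\tilde r_t-Q_t(a_t)$. Condition on the past, the context and the player's own action. Then $\varepsilon_t$ is sub-Gaussian with variance proxy $v$, because the opponents' randomization contributes $1/4$ by Hoeffding's lemma.

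Put $\lambda=1/(4v)\le1$ and $e_t(h,a)=q_t(h)_a-Q_t(a)\in[-1,1]$. Define

$$
Z_t=\frac1{|\mathcal H|}\sum_h\exp\Big(-\lambda\sum_{j\le t}\big[e_j(h,a_j)^2-2\varepsilon_je_j(h,a_j)\big]\Big),\qquad
W_t=\sum_{h,a}p_t(h)\,x_t(a)\,e_t(h,a)^2 .
$$

The summands of $Z_{t-1}$ are proportional to $p_t(h)$. Since $2\lambda^2v=\lambda/2$,

$$
\mathbb E\Big[\frac{Z_t}{Z_{t-1}}\,\Big|\,\text{past},z_t\Big]\le\sum_{h,a}p_t(h)\,x_t(a)\,e^{-\lambda e_t(h,a)^2/2}\le1-\frac\lambda4W_t .
$$

So $Z_t\exp(\frac\lambda4\sum_{j\le t}W_j)$ is a supermartingale. Outside an event of probability at most $e^{-u}$,

$$
\frac\lambda4\sum_{t\le\tau}W_t\le u-\log Z_\tau .
$$

Next let $e_t^\star=(q_{\star,t})_{a_t}-Q_t(a_t)$. This quantity is determined by the past, $z_t$ and the player's action, and $|e_t^\star|\le\Delta$. The process $\exp\sum_j[-2\lambda\varepsilon_je_j^\star-\frac\lambda2(e_j^\star)^2]$ is a supermartingale. Outside a second event of probability at most $e^{-u}$,

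$$
\lambda\sum_{t\le\tau}\big[(e_t^\star)^2-2\varepsilon_te_t^\star\big]\le\tfrac32\lambda T\Delta^2+u .
$$

By (6), $e_t(h_\star,a_t)=e_t^\star$ for $t\le\tau$. Keeping only the term $h_\star$ in $Z_\tau$ gives $-\log Z_\tau\le\log|\mathcal H|+\frac32\lambda T\Delta^2+u$. With (5), we get $\sum_{t\le\tau}W_t\le48vL+6L$.

By Jensen's inequality, $\|\tilde\xi_t-\xi_t\|^2\le2W_t+2\Delta^2$. Since $v\ge1/4$,

$$
\sum_{t\le\tau}\|\tilde\xi_t-\xi_t\|^2\le96vL+14L\le152vL=CL .
$$

We have excluded $2N$ events here and $N+1$ in Lemma 9. Their total probability is at most $4Ne^{-u}=\delta$. Outside them, every player has $\sum_{t\le T}\|\xi_t\|^2\le46L/\eta$.

**From forecasts to gaps.** This is the standard calculation for inverse gap weighting [20, 21]. Let $x=\Psi(\hat q)$, $e=q-\hat q$ and $\xi=\xi(q,\hat q)$. The quantity $\hat q_a+1/(\beta x_a)$ does not depend on $a$, so

$$
\hat q_a-\langle x,\hat q\rangle=\frac K\beta-\frac1{\beta x_a}.
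$$

The AM–GM inequality gives $e_a\le\frac\beta2\|\xi\|^2+\frac1{2\beta x_a}$ and $-\langle x,e\rangle\le\frac\beta2\|\xi\|^2+\frac1{2\beta}$. Add these three relations, take $q=q_{\star,t}$, and use $\|q_{\star,t}-Q_t\|_\infty\le\Delta$. For every action $a$,

$$
Q_t(a)-\langle x_t,Q_t\rangle+\frac1{2\beta x_t(a)}\le\frac{2K}\beta+\beta\|\xi_t\|^2+2\Delta. \tag{8}
$$

Maximizing over $a$ and summing over $t$ yields

$$
\mathrm{NR}^i(T)\le \bar R:=\frac{2KT}\beta+\frac{46\beta L}{\eta}+2\Delta T=4\sqrt{23KTL/\eta}+2\Delta T .
$$

Finally, $\Delta T\le\sqrt{TL}$ by (5). ∎

### A.3 Proof of Corollary 2

Let $m=\lfloor4\gamma_T\rfloor+1$. If $m>T$, the bound is trivial. Otherwise put $n=\lfloor T/m\rfloor\ge T/(2m)$.

Select points one at a time, as long as some feature $k(y,\cdot)$ lies at distance more than $n^{-1/2}$ from the span of the selected features. Suppose that $m$ points are selected. Their Gram matrix $G$ then has $\det(nG)>1$. Repeating each point $n$ times gives at most $T$ points, and their kernel matrix has the same nonzero eigenvalues as $nG$. Applying $1+y\ge2\sqrt y$ to each eigenvalue,

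$$
2\gamma_T\ge\log\det(I+nG)\ge m\log2+\tfrac12\log\det(nG)>2\gamma_T,
$$

which is a contradiction.

So there is a subspace $V$ of dimension less than $m$ within distance $\sqrt{2m/T}$ of every feature. Projecting $r^i$ onto $V$ changes its values by at most $B\sqrt{2m/T}$. The ball of radius $B$ in $V$ has a $T^{-1/2}$-net with at most $(1+2B\sqrt T)^m$ elements. Let $\mathcal F$ consist of all $N$-tuples of net functions, clipped to $[0,1]$. Then

$$
\log|\mathcal F|\le Nm\log(1+2B\sqrt T),\qquad T\Delta^2\le4B^2m+2,
$$

and Theorem 1 gives the result. ∎

### A.4 Proof of Theorem 3

We adapt Newman's argument [26]. The players cannot announce their random seeds, so the seeds become part of the hypothesis.

**Finitely many environments.** Each player replaces its observed reward by a private Bernoulli draw with that mean. These bits are conditionally independent, with means $r^i(a_t,z_t)$. Round the games in $\mathcal F$ to multiples of $1/T$, which increases $\Delta$ by at most $1/T$.

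An *environment* is an admissible true game together with a fixed context sequence. The law of a run depends on it only through the tables $f(\cdot,z_t)$, $f\in\mathcal F$, and $r(\cdot,z_t)$.

Call two environments equivalent if their $\mathcal F$-tables coincide and their $r$-tables lie in the same cells of a grid of width $\delta/(NT)$. Runs in equivalent environments can be coupled to coincide with probability at least $1-\delta$. Their Nash regrets then differ by at most $2$. The number $P$ of equivalence classes satisfies

$$
\log P\le T(|\mathcal F|+1)NK^N\log(2+NT/\delta).
$$

Fix one environment in each class, and let $R=\lfloor(\log P)/\delta\rfloor+1$.

**Private seeds.** Draw a table of independent uniform vectors $U_t^i(n)$, for $n\in\mathbb Z_R$. Player $i$ draws a private uniform seed $n^i$ and uses $U_t^i(n^i)$ in place of $U_t^i$. Replace $\mathcal F$ by $\mathcal F\times\mathbb Z_R^N$ in the definition of hypotheses and in (4). Each hypothesis uses its own seeds in (3).

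Fix an environment and a seed profile $\mathbf n$, and reveal the table round by round. The proof of Theorem 1 applies unchanged, with $\mathbf n$ included in $h_\star$. Say that a run *fails* if it violates the resulting bound. Failure requires one of at most $4N$ nonnegative supermartingales to reach $e^u$ at the end of some round.

Let $\varphi(\mathbf n)$ be the failure probability given the table, and let $\bar\varphi$ be its average over $\mathbf n$.

**One table works everywhere.** Partition $\mathbb Z_R^N$ into diagonals $J=\{\mathbf n+(j,\dots,j):j\in\mathbb Z_R\}$. Perform one run for each profile in $J$, with the same table but independent actions and rewards.

The common computation in round $t$ uses only earlier table entries to choose strategies. The actual players in different runs use disjoint entries. So, given the joint past, the round-$t$ increments of supermartingales from different runs are independent.

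Choose one supermartingale from each run in a subset $J'\subseteq J$, and stop each when it reaches $e^u$. Their product is a supermartingale, so all of them reach $e^u$ with probability at most $e^{-u|J'|}$. The runs are independent given the table, and a union bound over the choices gives

$$
\mathbb E\prod_{\mathbf n\in J'}\varphi(\mathbf n)\le(4Ne^{-u})^{|J'|}=\delta^{|J'|}.
$$

Since $2^y\le1+y$ on $[0,1]$,

$$
\mathbb E\,2^{\sum_{\mathbf n\in J}\varphi(\mathbf n)}\le\mathbb E\prod_{\mathbf n\in J}(1+\varphi(\mathbf n))\le(1+\delta)^R .
$$

Jensen's inequality over the diagonals gives $\mathbb E\,2^{R\bar\varphi}\le e^{\delta R}$. Hence $\Pr(\bar\varphi\ge3\delta)\le e^{-\delta R}<1/P$.

Some table therefore has $\bar\varphi<3\delta$ in all $P$ chosen environments. Build this table into the rules. By the coupling, in every environment the bound of Theorem 1, increased by $2$, fails with probability at most $4\delta$. Random context sequences are covered by conditioning on them.

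The enlarged class has log-size $\log|\mathcal F|+N\log R=\tilde O(N\log|\mathcal F|+N^2)$, which gives the stated rate. ∎

### A.5 Proof of Proposition 4

Assume $KL\le T$; otherwise the bound against arbitrary opponents is trivial and no modification is needed. Fix a player and put $\theta=1/(4(K+\beta))$. For $\pi\in\Pi$, define

$$
y_t=\frac1{x_t(\pi(z_t))}\le K+\beta,\qquad \hat g_t=\tilde r_t\,\big(y_t\mathbf 1\{a_t=\pi(z_t)\}-1\big).
$$

The conditional mean $g_t$ of $\hat g_t$ is the expected regret against $\pi$ in round $t$. Its conditional second moment is at most $y_t$, and $|\theta\hat g_t|\le1$.

Use $e^w\le1+w+w^2$ for $|w|\le1$, Ville's inequality, and $\log(2N|\Pi|/\delta)\le L$. With probability at least $1-\delta$, for all players using the rule, all $\pi\in\Pi$ and all $n$,

$$
\Big|\sum_{t\le n}(\hat g_t-g_t)\Big|\le\theta\sum_{t\le n}y_t+\frac L\theta. \tag{9}
$$

The player switches to Exp4 on $\Pi$ as soon as $\sum_{t\le n}(\hat g_t+\theta y_t)>\bar R+L/\theta$ for some $\pi$.

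Suppose all players use the rule, and consider the run without switching. Since $2\theta\le1/(2\beta)$, inequality (8) gives $\sum_{t\le n}(g_t+2\theta y_t)\le\bar R$ on the event of Theorem 1. By (9), nobody meets the switching condition. So with probability at least $1-2\delta$, the modified run coincides with this run and satisfies Theorem 1.

Against arbitrary opponents, (9) bounds $\sum_tg_t$ up to the switch, or up to $T$ if there is none, by $\bar R+2L/\theta+1$. Here $L/\theta\le8\sqrt{KTL}$. Failure of (9) contributes at most $\delta T$. After the switch, Exp4 has expected regret $O(\sqrt{KT\log(2|\Pi|)})$ against each policy [27]. ∎

### A.6 Proof of Theorem 5

Against Markov policies $x^{-i}$, player $i$ faces a Markov decision process (MDP). Write $P_k(o\mid s,a)$ for its law of the outcome $o$ at step $k$, where $o$ consists of the next state and the player's reward. For two distributions, let $\mathsf d^2(P,P')=\|\sqrt P-\sqrt{P'}\|^2$.

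**Ingredients.** The local model is $q_{k,s,a,o}=\sqrt{P_k(o\mid s,a)}$. Given $\hat q$, define an MDP $\hat P$ by normalizing each row:

$$
\sqrt{\hat P_k(\cdot\mid s,a)}=\frac{\hat q_{k,s,a}+\kappa\mathbf 1}{\|\hat q_{k,s,a}+\kappa\mathbf 1\|},\qquad \kappa^2=\frac1{2SHT}.
$$

Let $\hat V(\pi)$ and $\hat\mu^\pi_{k,s,a}$ be the value and occupancy measure of a policy $\pi$ in $\hat P$. Sums run over triples $(k,s,a)$, with only the initial state at $k=1$. Using a logarithmic barrier as in [28], let $\Psi(\hat q)$ maximize

$$
\hat V(\pi)+\frac1\beta\sum\log\hat\mu^\pi_{k,s,a}.
$$

All transitions of $\hat P$ are positive, and the objective is strictly concave in the occupancy measure. So the maximizer is unique, and by the maximum theorem it is continuous in $\hat q$.

The discrepancy is $\xi(q,\hat q)_{k,s,a,o}=\sqrt{\mu_{k,s,a}}\,(q-\hat q)_{k,s,a,o}$, where $\mu$ is the occupancy measure of $\Psi(\hat q)$ in the MDP $q$.

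Let $\mathcal P_t^h$ be the law of the player's trajectory when $x_t^i$ is run in the MDP $q_t^i(h)$. The private posterior is $p_t(h)\propto\prod_{j<t}\mathcal P_j^h(\text{trajectory}_j)^{1/2}$, or uniform if all these products vanish. We take $C=30H$.

A median of nonnegative numbers is at most twice their weighted mean. Applying this to the squared coordinates, every forecast in (1) has $\|\hat q_{k,s,a}\|^2\le2$. Hence $\|\xi_t\|^2\le3H\le1/\eta$, as Lemma 9 requires.

**The private posterior is accurate.** Let $\mathcal P_t$ be the true law of the trajectory. Define

$$
Z_t=\frac1{|\mathcal H|}\sum_h\prod_{j\le t}\Big(\frac{\mathcal P_j^h}{\mathcal P_j}(\text{trajectory}_j)\Big)^{1/2},\qquad 
W_t=\sum_hp_t(h)\,\mathsf d^2(\mathcal P_t^h,\mathcal P_t).
$$

The conditional mean of $Z_t$ is $Z_{t-1}(1-W_t/2)$, and (6) gives $Z_\tau\ge1/|\mathcal H|$. By Ville's inequality, with probability at least $1-e^{-u}$,

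$$
\sum_{t\le\tau}W_t\le2(u+\log|\mathcal H|)\le5L .
$$

Let $P^h,\mu^h$ be the MDP and occupancy measure under $h$, and let $P,\mu$ be the true ones. Coordinatewise,

$$
\xi(q_t(h),\hat q_t)-\xi_t=\big(\sqrt{\mu^hP^h}-\sqrt{\mu P}\big)-\big(\sqrt{\mu^h}-\sqrt\mu\big)\hat q_t .
$$

At each step, $\mu P$ and $\mu$ are marginals of the trajectory law, and taking marginals does not increase $\mathsf d$. With $\|\hat q_{k,s,a}\|^2\le2$, the squared norm of this difference is at most $6H\,\mathsf d^2(\mathcal P_t^h,\mathcal P_t)$.

Jensen's inequality now gives $\sum_{t\le\tau}\|\tilde\xi_t-\xi_t\|^2\le30HL=CL$. By Lemma 9, with probability at least $1-\delta$ every player has $\sum_{t\le T}\|\xi_t\|^2\le46L/\eta$.

**From forecasts to gaps.** Fix a round. Write $x=\Psi(\hat q)$, $\hat\mu=\hat\mu^x$ and $g_{k,s,a}=\mathsf d^2\big(P_k(\cdot\mid s,a),\hat P_k(\cdot\mid s,a)\big)$. Let $V$ denote values in $P$.

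Normalizing a vector at most doubles its distance to a unit vector. So $g_{k,s,a}\le8\|(q-\hat q)_{k,s,a}\|^2+8/(HT)$, and

$$
\sum\mu g\le8\|\xi\|^2+8/T. \tag{10}
$$

For every Markov policy $\pi$, first-order optimality of $x$ gives

$$
\hat V(\pi)-\hat V(x)\le\frac1\beta\Big(HSK-\sum\frac{\hat\mu^\pi}{\hat\mu}\Big).
$$

Values lie in $[0,H]$, and total variation distance is at most $\mathsf d$. Telescoping the Bellman equations, and then using AM–GM and $\hat\mu^\pi\le1$, gives

$$
|V(\pi)-\hat V(\pi)|\le H\sum\hat\mu^\pi\sqrt g\le\frac1\beta\sum\frac{\hat\mu^\pi}{\hat\mu}+\frac{\beta H^2}4\sum\hat\mu g .
$$

Apply this to a best response $\pi$, which can be taken Markov, and to $x$ itself. We obtain

$$
\mathrm{gap}\le\frac{2HSK}\beta+\frac{\beta H^2}2\sum\hat\mu g. \tag{11}
$$

It remains to replace $\hat\mu$ by $\mu$. Let $\mathcal P$ and $\hat{\mathcal P}$ be the trajectory laws of $x$ in $P$ and $\hat P$. Consider the hybrid laws that use $P$ for the first $k$ steps and $\hat P$ afterwards. Hybrids $k-1$ and $k$ are at squared distance $\sum_{s,a}\mu_{k,s,a}g_{k,s,a}$. The triangle and Cauchy–Schwarz inequalities give $\mathsf d^2(\mathcal P,\hat{\mathcal P})\le H\sum\mu g$.

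Pointwise, $\hat{\mathcal P}\le2\mathcal P+2(\sqrt{\hat{\mathcal P}}-\sqrt{\mathcal P})^2$, and $g$ sums to at most $2H$ along any trajectory. Therefore

$$
\sum\hat\mu g\le2\sum\mu g+4H\,\mathsf d^2(\mathcal P,\hat{\mathcal P})\le6H^2\sum\mu g .
$$

Combining this with (10) and (11), and summing over rounds,

$$
\mathrm{NR}^i(T)\le\frac{2HSKT}\beta+24\beta H^4\Big(\frac{46L}\eta+1\Big).
$$

The choice $\beta=\sqrt{SKT\eta/(H^3L)}$ proves the theorem. ∎

## B Supplementary Material for Section 4

### B.1 Proof of Proposition 6

Group the rounds by context. The left side of the c-CCE condition for $\rho_T$ becomes

$$
\frac1T\sum_t\big[r^i(\pi(z_t),x_t^{-i},z_t)-r^i(x_t,z_t)\big]\le\frac{\mathrm{NR}^i(T)}T .
$$

For i.i.d. contexts, the map $z\mapsto x_t[z]$ is determined before $z_t$ is drawn. So $\mathrm{gap}^i(x_t,z_t)\in[0,1]$ has conditional mean $\mathbb E_{z\sim\zeta}\,\mathrm{gap}^i(x_t[z],z)$. Apply the second inequality of Lemma 8 to each player. ∎

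### B.2 Proof of Proposition 7

This is the smoothness argument of [25]. Let $b_t$ maximize $\Gamma(\cdot,z_t)$. By the definition of the gap, and by smoothness averaged over $a\sim x_t$,

$$
\Gamma(x_t,z_t)+\sum_i\mathrm{gap}^i(x_t,z_t)\ge\sum_ir^i(b_t^i,x_t^{-i},z_t)\ge\lambda\Gamma(b_t,z_t)-\mu\Gamma(x_t,z_t).
$$

Averaging over $t$ and rearranging gives the claim. ∎
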